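\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\E}{\mathbb E}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\DAG}{\mathrm{DAG}}

\title{Counting acyclic digraphs with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an asymptotic formula for the number of acyclic digraphs with a prescribed bounded degree sequence. It holds above the threshold for a giant strong component, when there are linearly many sinks and, under a mild condition, any positive number of sources. The exponential rate is the value of a variational problem for a planar region. It is followed by an Airy stretched exponential and an explicit constant. The formula applies to vertex-labeled rooted phylogenetic networks with arbitrary bounded degrees, and to Young tableaux with walls and holes.
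\end{abstract}

\noindent{\small\emph{2020 Mathematics subject classification}: 05A16; 05C30; 05C80; 92D15.}

\noindent{\small\emph{Keywords}: Acyclic digraphs; Degree sequences; Phylogenetic networks; Airy function.}

\section{Introduction}

A \emph{degree sequence} $\bd$ assigns an indegree $d_v^-$ and an outdegree $d_v^+$ to each vertex $v$ of a finite labeled set, with $\sum_v d_v^-=\sum_v d_v^+=m$. Let $\DAG(\bd)$ be the set of simple acyclic digraphs with these degrees. Attach $d_v^-$ in-half-edges and $d_v^+$ out-half-edges to each $v$. Each of the $m!$ pairings of out-half-edges with in-half-edges gives a directed multigraph, and we write $P(\bd)$ for the proportion that are acyclic.

Without acyclicity, counting by degrees is well understood. Bender and Canfield~\cite{BC} found the asymptotic number of graphs with given bounded degrees, Bollob\'as~\cite{Bo} developed the method of random pairings, and Liebenau and Wormald~\cite{LW} treated digraphs over a wide range of degrees. Dense acyclic digraphs were counted by vertices and edges by Bender, Richmond, Robinson, and Wormald~\cite{BRRW}. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina, and Wagner~\cite{DPRRW} found the probability that a sparse binomial random digraph is acyclic, and an Airy zero appears in their supercritical formula. Their generating functions do not record degrees. Karrer and Newman~\cite{KN} prescribe the degrees together with a topological order, which builds acyclicity into the model. We know of no asymptotic formula for $|\DAG(\bd)|$ for general supercritical degree sequences.

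The same question underlies the enumeration of phylogenetic networks. Lin, Liu, and Liu~\cite{LLL} recently proved a weighted symmetry for the number $d_{n,k,\ell}$ of three-row Young tableaux with walls and holes, which implies the Pons--Batle conjecture on tree-child networks. Their bijection with decorated binary networks amounts to
\begin{equation}\label{eq:LLL}
2^\ell(n-\ell+1)!\,d_{n,k,\ell}=\frac{m!}{k!\,\ell!}\,P(\bd),\qquad m=n+k+\ell+1.
\end{equation}
Here $\bd$ has $n-k+1$, $n-\ell+1$, $k$, and $\ell$ vertices with degree pairs $(0,1)$, $(1,0)$, $(1,2)$, and $(2,1)$. The symmetry says that $P$ is unchanged when all edges are reversed. For the total number of tree-child networks, Fuchs, Yu, and Zhang~\cite{FYZ} found a stretched exponential, and Pons Viver~\cite{PV} and Maci\'a and Stufler~\cite{MS} determined the constant. For unrestricted binary networks see~\cite{Ba,YZ}.

Our aim is to determine $P(\bd)$ and $|\DAG(\bd)|$ asymptotically for general degrees. A vertex has \emph{type} $\alpha=(i,j)$ if it has indegree $i$ and outdegree $j$. Let $mp_{ij}$ be the number of such vertices, and put
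\[
h=\sum_j jp_{0j},\qquad g=\sum_i ip_{i0},\qquad \theta=\sum_{i,j}ijp_{ij},\qquad r=mh.
\]
Thus $r$ edges leave the sources and $mg$ edges enter the sinks. The threshold for a giant strong component in a random pairing is $\theta=1$, see~\cite{CF,CP}.

\begin{definition}\label{def:adm}
Fix $\Delta$ and $\eps>0$. A degree sequence without isolated vertices is \emph{admissible} if all degrees are at most $\Delta$, if $\theta\ge1+\eps$, $g\ge\eps$, and $r\ge1$, and if at least one of the following holds:
\[
\text{(a)}\quad h\ge\eps;\qquad\qquad
\text{(b)}\quad \sum_{j\ge2}p_{1j}\ge\eps\ \text{ and }\ \sum_{j\ge1}p_{2j}\ge\eps .
\]
\end{definition}

The answer is expressed through a continuous Young diagram. Consider a box $[0,X]\times[0,Y]$ and a closed, downward closed subset $D$ of it with area $|D|>0$. Put
\[
Z_{0j}=X^j,\qquad Z_{i0}=Y^i,\qquad Z_{ij}=\iint_D ij\,x^{j-1}y^{i-1}\,dx\,dy\quad(i,j\ge1),
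\]
\[
F(D)=\sum_\alpha p_\alpha\log Z_\alpha-\log|D| .
\]
Fix a minimizer of $F$, scaled so that $|D|=1$ and $X=Y$. Set
\[
t_\alpha=p_\alpha/Z_\alpha,\qquad V(x,y)=\sum_{i,j}t_{ij}x^jy^i,\qquad U=V_{xy}.
\]
Lemma~\ref{lem:region} shows that a minimizer exists and that $D$ is the part of the box where $U\le1$. The curve $U=1$ crosses the box in an arc $\Gamma$, which runs from a point $z_0=(X,y_0)$ to a point $z_1=(x_1,Y)$. On $\Gamma$ let $\omega=dy/U_x=-dx/U_y$.

Let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. Define
\begin{gather*}
I=-F(D)>0,\qquad J=2^{-1/3}\int_\Gamma(U_xU_y)^{2/3}\,\omega,\\
\tau=y_0\Bigl(\frac{m\,U_y(z_0)^2}{2U_x(z_0)}\Bigr)^{1/3},\qquad
\Upsilon(\tau)=\sqrt{4\pi\tau}\;e^{2\tau^3/3+a_1\tau}\Ai(a_1+\tau^2),\\
\mathcal C=\frac{2^{-2/3}XY}{\Ai'(a_1)\sqrt{\mathfrak D}}
\Bigl(\frac{U_x(z_0)^3\,U_y(z_1)^3}{U_y(z_0)\,U_x(z_1)}\Bigr)^{1/6}
\exp\Bigl(\frac16\int_\Gamma U_{xy}\,\omega\Bigr),\\
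\mathfrak D=\det\Bigl(\delta_{\alpha\alpha'}-p_{\alpha'}\int_\Gamma\varphi_\alpha\varphi_{\alpha'}\,\omega\Bigr).
\end{gather*}
The determinant is indexed by the types with $i,j\ge1$, for which $\varphi_{ij}=ijx^{j-1}y^{i-1}/Z_{ij}$, and by one more index $*$, for which $\varphi_*=1$ and $p_*=-1$. It is positive by Lemma~\ref{lem:riccati}. Finally, let $\nu$ be half the mass of $\{(z,z'):z\text{ precedes }z'\text{ on }\Gamma\}$ under the product measure
\[
\bigl(V_{xx}(z_0)\,\delta_{z_0}+U_x^2\,\omega\bigr)\otimes\bigl(U_y^2\,\omega+V_{yy}(z_1)\,\delta_{z_1}\bigr).
\]

\begin{theorem}\label{thm:main}
Uniformly over admissible degree sequences, as $m\to\infty$,
\begin{align}
P(\bd)&\sim\mathcal C\,\Upsilon(\tau)\,m^{-1/3}\exp\bigl(-Im+a_1Jm^{1/3}\bigr),\label{eq:main}\\
|\DAG(\bd)|&\sim\frac{m!}{\prod_v d_v^-!\,d_v^+!}\;e^{-\nu}\,P(\bd).\label{eq:simple}
\end{align}
\end{theorem}

Three special cases show the scope of the theorem.
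\begin{itemize}
\item With linearly many sources, $\Upsilon(\tau)\to1$. All other quantities are visibly invariant under $x\leftrightarrow y$, which is the edge reversal behind the symmetry of~\cite{LLL}.
\item With a single source edge, the theorem counts vertex-labeled rooted phylogenetic networks with any bounded multifurcations and reticulation indegrees. It suffices that there be linearly many leaves and linearly many reticulations of indegree two. The factor in front of the exponential in~\eqref{eq:main} then has order $m^{-1/2}$.
\item By~\eqref{eq:LLL}, it gives $d_{n,k,\ell}$ for $k+\ell\ge(1+\eps)n$ and $\ell\le(1-\eps)n$. There are $2^{\ell-n}(n+1)!\,d_{n,n,\ell}$ tree-child networks with $n+1$ leaves and $\ell$ reticulations~\cite[Theorem~3.4]{CFLWY}, so these are also covered for $\eps n\le\ell\le(1-\eps)n$.
\end{itemize}
Sources and sinks may be interchanged. We do not treat the case in which both are few.

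\begin{example}
Suppose that $h\ge\eps$ and that, apart from sources and sinks, there are just $N$ vertices, all of type $(2,2)$. Then $\Gamma$ is a hyperbola. With $\Lambda=1/(2h)-1$ one finds
\[
J=h^{1/3}\Lambda,\qquad \mathfrak D=h^2/p_{22},\qquad \mathcal C=\sqrt{p_{22}}\,h^{-1/3}e^{\Lambda/2}/\Ai'(a_1).
\]
This case can be checked independently. Inclusion--exclusion gives
\[
m!\,P(\bd)=N!\,r!\,[t^N]\Bigl(\sum_k\frac{(-t)^k\,r!}{k!\,(r-2k)!}\Bigr)^{-1}.
\]
The sum is a rescaled Hermite polynomial. The residue at its smallest zero, evaluated by the Plancherel--Rotach formula, gives the same $J$ and $\mathcal C$.
\end{example}

The proof encodes acyclic pairings by Kahn's topological sort~\cite{Ka}. Read backwards, this encoding is an analogue for arbitrary degrees of the postorder encoding in~\cite{LLL}. We put independent times on the half-edges, as Janson and Luczak~\cite{JL} did for cores, and obtain a path above a wall with a penalty on its area. The Airy semigroup for such paths appears in~\cite{FS,ISV,MS}, and our treatment of a parabolic barrier follows Groeneboom~\cite{Gr}. Comparison with Airy functions goes back to Elvey Price, Fang, and Wallner~\cite{EFW}. The new difficulty is that the path is driven by the numbers of unused vertices, whose fluctuations of order $\sqrt m$ exceed its height $m^{1/3}$. We absorb them into a quadratic form, governed by a matrix Riccati equation that can be solved explicitly.

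\textbf{The proof has two parts.} Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to an estimate for this path, and Section~\ref{sec:path} proves the estimate. Throughout, $c$ and $C$ are positive constants independent of $\bd$, and $\asymp$ refers to such constants.

\section{A reduction of Theorem~\ref{thm:main} to a path estimate}\label{sec:reduction}

\subsection{The extremal region}

\begin{lemma}\label{lem:region}
The functional $F$ has a minimizer. For a minimizer with $|D|=1$ and $X=Y$, the set $D$ is the part of the box where $U\le1$. Moreover $0<y_0<Y$, $0<x_1<X$, and
\begin{equation}\label{eq:ends}
V_x(X,y_0)=y_0,\qquad V_y(x_1,Y)=x_1.
\end{equation}
The numbers $X$, $x_1$, $Y-y_0$, $Z_\alpha$, and the values of $U_x$ and $U_y$ on $\Gamma$ are all $\asymp1$. Under condition \textup{(a)}, also $y_0\asymp1$.
\end{lemma}

\begin{proof}
Scaling either axis leaves $F$ unchanged, so first take $X=Y=1$. The whole square has $F=0$. If $D\supseteq[0,a]\times[0,b]$, then
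\begin{equation}\label{eq:rect}
F(D)\ge(1-h)\log a+(1-g)\log b-\log|D|.
\end{equation}
Let $e^{-s}$ be the largest area of such a rectangle. Then $|D|\le e^{-s}(1+s)$, so $F(D)\ge\min(g,h)s-\log(1+s)$. Hence $s$ is bounded on $\{F\le0\}$, and Helly's selection theorem gives a minimizer.

Now rescale so that $|D|=1$. We have $\sum i(j-1)p_{ij}=\sum j(i-1)p_{ij}\ge\eps$. So the types with $i\ge1,j\ge2$ have mass at least $c$, and so do those with $i\ge2,j\ge1$. In particular $U$ is strictly increasing in each variable. Write $D=\{0\le x\le x(y)\}$, and let $\tilde x(y)$ describe in the same way the part of the box where $U\le1$. Moving linearly from $x(y)$ towards $\tilde x(y)$ changes $F$ at the rate
\[
\int_0^Y\bigl(\tilde x(y)-x(y)\bigr)\bigl(U(x(y),y)-1\bigr)\,dy .
\]
This is negative unless $x=\tilde x$ almost everywhere. Next, moving a side of the box with $U$ fixed gives
\begin{equation}\label{eq:sides}
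h=X\int_0^Y(1-U(X,y))_+\,dy,\qquad g=Y\int_0^X(1-U(x,Y))_+\,dx .
\end{equation}
Thus $U(X,0)<1$ and $U(0,Y)<1$. From $Z_{ij}\le X^jY^i$ we get $XY\,U(X,Y)\ge\theta$. This excludes $U(X,Y)\le1$, for then $D$ would be the box and $XY=1$. So $\Gamma$ is as described. Since $h=XV_x(X,0)$ and $g=YV_y(0,Y)$, \eqref{eq:sides} gives~\eqref{eq:ends}.

For the uniform bounds, we first show that $D$ fills a fraction at least $c$ of the box. Under (a) this was shown above. Under (b), return to the unit square and choose $j\ge2$ with $p_{1j}\ge\eps_1:=\eps/\Delta$. The inequality $U(X,0)<1$ implies $\int x(y)^j\,dy\ge\eps_1|D|$. Hence $D$ contains $[0,\eps_1/2]\times[0,\eps_1|D|/2]$, and~\eqref{eq:rect} gives $0\ge g\log(1/|D|)-C$.

In the normalization of the lemma we therefore have $X\asymp1$. Then $D$ contains a square of side $c$, so $Z_\alpha\asymp1$ and $t_\alpha\asymp p_\alpha$. By~\eqref{eq:sides}, $x_1\ge g/Y$ and $y_0\ge h/X$. Either (a) or (b) now gives $U_x,U_y\asymp1$ on $\Gamma$. Finally $\theta\le XY\,U(X,Y)=1+O(Y-y_0)$.
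\end{proof}

From now on $x=x(y)$ is the boundary of $D$. It equals $X$ on $[0,y_0]$, follows $\Gamma$ on $[y_0,Y]$, and has integral $1$. Put $\lambda=-x'/x$. Then $\lambda=0$ before $y_0$, and $\lambda=U_y/(xU_x)$ after $y_0$.

\subsection{Ordering the half-edges}

To count simple digraphs we need to alter the model slightly. A \emph{modification} of $\bd$ either deletes a bounded number of in-half-edges and as many out-half-edges, or prescribes a bounded number of vertex-disjoint double edges. The empty modification is allowed, and constants may depend on the bound. The remaining half-edges are paired uniformly, and $P^\circ$ is the probability that the result is acyclic.

In a modified model, $d_v^\pm$ counts only the half-edges that are still to be paired. The two ends of a prescribed double edge form one \emph{unit}, and every other vertex is a unit by itself. Units touched by the modification are \emph{special}.

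Give each in-half-edge $e$ a time $y_e\in[0,Y]$. The \emph{completion time} $y_v$ of a vertex is the largest time of its in-half-edges, or $0$ if it has none. For the head of a prescribed double edge, the times of its tail are included in this maximum. Set
\[
H(y)=\sum_v d_v^+\,\mathbf 1[y_v\le y]-\#\{e:y_e\le y\},\qquad r^\circ=H(0).
\]
Let $Q$ be the law under which the units are independent and the times of a unit $\mathsf u$ have density $Z_{\mathsf u}^{-1}\prod_{v\in\mathsf u}x(y_v)^{d_v^+}$. For a single vertex of type $\alpha$, the normalizing constant is $Z_\alpha$. Below, $\E$ is expectation under $Q$. Define
\[
\mathcal E^\circ=\E\Bigl[e^{-\int_0^Y\lambda H\,dy};\ H>0\text{ before the largest time}\Bigr].
\]

\begin{lemma}\label{lem:encode}
We have $P^\circ=\mathcal E^\circ\prod_{\mathsf u}Z_{\mathsf u}$.
\end{lemma}

\begin{proof}
Call an out-half-edge available if it is unpaired and its vertex is complete. Given a pairing, repeatedly expose the partner of the first available half-edge in some fixed order. If this gets stuck early, every incomplete vertex has an incomplete predecessor, so there is a cycle. An acyclic pairing therefore yields an ordering of the in-half-edges in which the number $H$ of available half-edges stays positive until the end. Conversely, each such ordering determines a pairing, and the order of completion shows that it is acyclic.

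Thus $P^\circ$ is the probability of this positivity event when the times are independent with density $x(y)$. The density of that law with respect to $Q$ is
\[
\prod_{\mathsf u}Z_{\mathsf u}\cdot\frac{\prod_e x(y_e)}{\prod_v x(y_v)^{d_v^+}} .
\]
Since $\log x(y)=\log x_1+\int_y^Y\lambda$, the fraction equals $\exp(-\int\lambda H)$.
\end{proof}

The main work is in the following estimate.

\begin{theorem}\label{thm:path}
Uniformly over admissible sequences and their modifications,
\[
\mathcal E^\circ=\bigl(r^\circ/r+o(1)\bigr)\,\mathcal C\,\Upsilon(\tau)\,m^{-1/3}e^{a_1Jm^{1/3}}.
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For the empty modification $\prod Z_{\mathsf u}=e^{-Im}$, which gives~\eqref{eq:main}.

For~\eqref{eq:simple}, we show that the number of pairs of parallel edges in a uniform acyclic pairing is asymptotically Poisson with mean $\nu$. Consider its $k$th factorial moment. Deleting half-edges gives $P^\circ=O(P)$, so any $e$ specified edges occur with probability $O(m^{-e})$. A union of $k$ distinct double edges that are not vertex-disjoint has more edges than vertices. Such unions therefore contribute $O(1/m)$.

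By Lemma~\ref{lem:encode} and Theorem~\ref{thm:path}, $k$ specified vertex-disjoint double edges $v\Rightarrow v'$ occur with probability
\[
m^{-2k}\bigl(r^\circ/r+o(1)\bigr)\prod\frac{Z_{vv'}}{Z_vZ_{v'}} .
\]
Here $Z_{vv'}$ belongs to the joint unit, and $Z_v,Z_{v'}$ to the original vertices. The factor $r^\circ/r$ may be replaced by $1$. Indeed, it equals $1$ unless some tail is a source, and it tends to $1$ if $r\ge\sqrt m$. If $r<\sqrt m$, the terms with a source as a tail contribute $o(1)$. The factorial moment is therefore, up to $o(1)$, the $k$th power of
\[
\frac12\sum_{\alpha=(i,j)}\ \sum_{\alpha'=(i',j')}t_\alpha t_{\alpha'}\,j(j-1)\,i'(i'-1)\,Z_{\alpha\alpha'} .
\]
Fix the completion time $y$ of the tail. The sum over $\alpha'$ gives
\[
V_{yy}(x(y),y)+\int_y^YV_{yyy}(x(s),s)\,ds=V_{yy}(z_1)+\int_y^YU_y\,|x'|\,ds .
\]
The sum over $\alpha$ integrates this against $V_{xx}(X,0)\delta_0+U_x(x(y),y)\,dy$. The result is $\nu$, which is bounded. Hence an acyclic pairing is simple with probability $e^{-\nu}+o(1)$. Each simple digraph arises from $\prod_v d_v^-!\,d_v^+!$ pairings.
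\end{proof}

\section{A proof of Theorem~\ref{thm:path}}\label{sec:path}

It suffices to consider a sequence with $m\to\infty$ along which the set of types is constant and $\tau$ converges in $[0,\infty]$. Functions of $(x,y)$ are evaluated at $(x(y),y)$, and a prime on a function of $y$ means $d/dy$.

\subsection{The reversed chain}

Let $\mathcal I$ be the set of types present with $i\ge1$. For $\alpha=(i,j)\in\mathcal I$ put
\[
\rho_\alpha=t_\alpha\, i\,y^{i-1}x^j,\qquad \pi_\alpha=\int_0^y\rho_\alpha,\qquad \mu_\alpha=\rho_\alpha/\pi_\alpha .
\]
Add an index $0$, with $\rho_0=x-V_y$ and $j_0=0$. Summing over $\mathcal I\cup\{0\}$ gives $\sum\rho_\alpha=x$ and $\sum\rho_\alpha(1-j_\alpha)=x(1-U)$. On $\Gamma$ we also have
\[
\sum\rho_\alpha(1-j_\alpha)^2=x^2U_x=:\sigma^2,\qquad
\sum\rho_\alpha(1-j_\alpha)^3=-3\sigma^2c_*,\qquad c_*:=\frac{xU_{xx}}{3U_x}.
\]

Let $y$ decrease from $Y$, and reveal each half-edge, with its unit, at its time. Let $M_\alpha(y)$ count the nonspecial vertices of type $\alpha$ not yet seen. Let $q(y)$ count the \emph{pending} half-edges, which are the unrevealed half-edges of nonspecial vertices already seen. Their times are independent and uniform on $[0,y]$. There are three kinds of jumps.
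\begin{itemize}
\item A new vertex of type $\alpha$ appears at rate $\mu_\alpha M_\alpha$ and changes $H$ by $1-j_\alpha$.
\item A pending half-edge appears at rate $q/y$ and changes $H$ by $1$. This is jump $0$.
\item A half-edge of a special unit appears at rate $O(1/y)$ and changes $H$ by less than $2\Delta$.
\end{itemize}
We have $\rho_0'=-V_{yy}$, and $\rho_0(Y)=0$ by~\eqref{eq:ends}. So, up to $O(1)$, the means of $M_\alpha$, $q$, and $H$ are
\[
m\pi_\alpha,\qquad my\int_y^YV_{yy}=my\rho_0,\qquad \bar H:=m\int_y^Yx(1-U).
\]
Note that $\bar H=0$ on $[y_0,Y]$, that $\bar H\asymp m(y_0-y)^2$ on $[0,y_0]$, and that $\bar H(0)=r$. With $\zeta_\alpha=M_\alpha-m\pi_\alpha$, counting half-edges gives
\begin{equation}\label{eq:q}
q=my\rho_0+\sum_{\mathcal I}(j-i)\zeta_\alpha-(H-\bar H)+O(1).
\end{equation}
Thus on $[y_0,Y]$ jump $\alpha$ has rate $m\rho_\alpha+\ell_\alpha+O(1/y)$, where $\ell_\alpha=\mu_\alpha\zeta_\alpha$ for $\alpha\in\mathcal I$ and $\ell_0=(\sum(j-i)\zeta_\alpha-H)/y$.

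On $[y_0,Y]$ define $\kappa=(2\lambda/(m\sigma^2))^{1/3}\asymp m^{-1/3}$ and, for $\alpha\in\mathcal I$,
\[
\bk_\alpha=(j-1)\rho_\alpha,\qquad \bb_\alpha=(1-j)\mu_\alpha+\frac{j-i}y,\qquad w_\alpha=y^{\min(i,2)/2}.
\]
We regard $w$ as a diagonal matrix. The coordinates we use are
\[
\eta=\zeta-\bk H/\sigma^2,\qquad \xi=w^{-1}\eta/\sqrt m,\qquad u=\kappa H .
\]
Set
\[
\beta=\frac{\bb\cdot\bk}{\sigma^2}-\frac1y,\qquad B=\diag\mu+\frac{\bk\bb^T}{\sigma^2},\qquad \Sigma=\diag\rho-\frac{\bk\bk^T}{\sigma^2}.
\]
Since $x$ is Lipschitz, and is smooth on $[y_0,Y]$,
\begin{equation}\label{eq:coef}
\mu_\alpha=\frac iy+O(1),\qquad \bb_\alpha=\frac{j(1-i)}y+O(1),\qquad \beta=-\frac1y+O(1).
\end{equation}
These estimates may be differentiated once, with remainders $O(1/y)$. Also
\begin{equation}\label{eq:coef2}
w\bb=O(1),\qquad w^{-1}\bk=O(y^{-1/2}),\qquad w^{-1}\Sigma w^{-1}=O(1/y).
\end{equation}
Apart from the rates $O(1/y)$, the drift of $H$ per unit decrease of $y$ is $\bb\cdot\eta+\beta H$. The drift of $\eta$ is $-B\eta$ plus a vector with entries $O(w_\alpha|H|/y)$. Jumps at the rates $\rho_\alpha$ give $(\eta,H)$ a block diagonal covariance matrix, with blocks $\Sigma\succeq0$ and $\sigma^2$.

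Fix a large $K$. Unless stated otherwise, constants do not depend on $K$, and $m$ is large in terms of $K$. Put
\[
y_K=y_0+K\kappa(y_0)/\lambda(y_0),\qquad \Xi=K^{1/8}.
\]
The \emph{tube} consists of the states with $y\ge y_K$, $|\xi|\le\Xi m^{1/6}$, and $|H|\le\Xi m^{2/3}\sqrt y$. The count $M_\alpha$ is a sum of independent indicators, is monotone in $y$, and has mean $O(mw_\alpha^2)$. The process $H$ is a bounded linear combination of counts of this kind with means $O(my)$. Bernstein's inequality on a grid of mesh $1/m$ gives
\begin{equation}\label{eq:tube}
Q(\text{the chain leaves the tube during }[y_K,Y])\le\exp(-c\,\Xi^2m^{1/3}).
\end{equation}

\subsection{A solvable Riccati equation}

For a symmetric matrix function $R$ on $[y_0,Y]$, write
\[
\Ric(R)=R'+R\Sigma R+RB+B^TR-\bb\bb^T/\sigma^2 .
\]

\begin{lemma}\label{lem:riccati}
The equation $\Ric(R)=0$ with $R(y_0)=0$ has a solution on $[y_0,Y]$, and the following hold.
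\begin{enumerate}
\item[(i)] $0\preceq wRw\preceq C(y-y_0)$.
\item[(ii)] For a suitable function $\delta(y)\asymp1$, the matrix $R^+=R-\delta\sqrt y\,w^{-2}$ satisfies $w\Ric(R^+)w\preceq-cy^{-1/2}$.
\item[(iii)] $\mathfrak D>0$, and $\displaystyle\int_{y_0}^Y(\beta+\tr\Sigma R)\,dy=\log\frac{\mathfrak D}{Xx_1Y^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $wRw$ satisfies an equation of the same form, with $\bb$, $\Sigma$, and $B$ replaced by $w\bb$, $w^{-1}\Sigma w^{-1}$, and $\tilde B=w^{-1}Bw-w^{-1}w'$. By~\eqref{eq:coef} and~\eqref{eq:coef2}, $\tilde B$ is a positive diagonal matrix plus $O(y^{-1/2})$. Variation of constants gives $wRw\succeq0$. Its largest eigenvalue $\Lambda$ satisfies $\Lambda'\le C+Cy^{-1/2}\Lambda$. This proves existence and (i).

For $0<\delta\le1$, the same bounds give $w\Ric(R^+)w\preceq-(\delta\sqrt y)'+C\delta$. Taking $\delta=e^{C^2(y-Y)}$, with this $C$, proves (ii).

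For (iii), extend the vectors $i,j,\rho,\pi$ on $\mathcal I$ by an index $*$, with $i_*=j_*=1$, $\rho_*=-x$, and $\pi_*=-s$, where $s=\int_0^yx$. Hats denote extended vectors. Let $\ba=(j_\alpha\rho_\alpha)$ on $\mathcal I\cup\{*\}$, and put
\[
N=\diag\hat\pi-\int_{y_0}^y\frac{\ba\ba^T}{\sigma^2}\,dy .
\]
We have $\ba\cdot\hat\imath=y\lambda\sigma^2$ and $(y\rho_\alpha)'=(i-jy\lambda)\rho_\alpha$. Hence $N\hat\imath=y\hat\rho$. Let $e$ be the unit vector of index $*$, and let $E$ be the identity matrix on $\mathcal I$ with the extra row $-j^T$. Then $E^T\hat\imath=i-j$ and
\[
E\bk=\ba-\hat\rho-\sigma^2e,\qquad
E(\diag\rho)E^T=\diag\hat\rho-\ba e^T-e\ba^T+\sigma^2ee^T .
\]
As long as $N$ is invertible, define
\[
\hat R=E^TN^{-1}E+jj^T/s,\qquad \mathbf m=E^TN^{-1}\ba,\qquad \mathbf n=E^TN^{-1}e-j/s .
\]
Since $\hat R=(E^TN^{-1}-je^T/s)E$, the preceding identities give
\begin{align*}
\mathbf v&:=\hat R\bk-(j-i)/y=\mathbf m-\sigma^2\mathbf n,\\
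\hat R(\diag\rho)\hat R&=E^TN^{-1}(\diag\hat\rho)N^{-1}E+\frac{x}{s^2}jj^T-\mathbf m\mathbf n^T-\mathbf n\mathbf m^T+\sigma^2\mathbf n\mathbf n^T .
\end{align*}
Therefore $\hat R'=-\hat R(\diag\rho)\hat R+\mathbf v\mathbf v^T/\sigma^2$. This is the equation $\Ric(\hat R-\diag(1/\pi))=0$. As $\hat R(y_0)=\diag(1/\pi)$, we conclude that $R=\hat R-\diag(1/\pi)$.

The same identities give
\begin{align*}
\beta+\tr\Sigma R&=\tr\bigl((\diag\rho)\hat R\bigr)-\frac{\bk\cdot\mathbf v}{\sigma^2}-\frac1y-\sum_{\mathcal I}\mu_\alpha\\
&=(\log|\det N|)'+\frac xs+\lambda-\frac2y-\sum_{\mathcal I}\mu_\alpha
=\Bigl(\log\frac{s^2\det\bigl((\diag\hat\pi)^{-1}N\bigr)}{xy^2}\Bigr)'.
\end{align*}
The left side is finite on $[y_0,Y]$, so $N$ never becomes singular. At $y_0$ the last determinant is $1$ and $s=Xy_0$. At $Y$ it is $\mathfrak D$ and $s=1$, because $\hat\pi_\alpha(Y)=p_\alpha$, $\ba_\alpha=p_\alpha x\varphi_\alpha$, and $x^2dy/\sigma^2=\omega$. (Sinks have $\ba_\alpha=0$ and drop out.) This proves (iii).
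\end{proof}

In particular $\tr\Sigma R=O(1)$ and $\mathfrak D\asymp y_0\asymp\sqrt h$.

\subsection{The test functions}

Let $\mathcal L\phi(H)=\sum_{\mathcal I\cup\{0\}}\rho_\alpha\bigl(\phi(H+1-j_\alpha)-\phi(H)\bigr)$. On $\Gamma$ this generates a centered walk. Let $\rho_\uparrow$ be its total rate of upward steps, so that $\rho_\uparrow=\sum(j_\alpha-1)_+\rho_\alpha\asymp1$.

\begin{lemma}\label{lem:W}
There is a function $W(y,H)$, vanishing for $H\le0$, such that $W(1)=\sigma^2/(2\rho_\uparrow)$ and, for $H\ge1$,
\[
\mathcal LW=0,\qquad W\asymp H,\qquad W=H+c_*+O(e^{-cH}),\qquad \partial_yW=O(1).
\]
\end{lemma}

\begin{proof}
Let $\mathsf p(z)=\rho_\uparrow^{-1}\sum_{l\ge1}z^l\sum_{j_\alpha>l}\rho_\alpha$. This is a probability generating function of degree less than $\Delta$, with nonincreasing coefficients. It satisfies $\mathsf p'(1)=\sigma^2/(2\rho_\uparrow)$ and $\mathsf p''(1)=2c_*\mathsf p'(1)$. The equation $\mathcal LW=0$ is the renewal equation for the increments of $W$. It is solved by
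\[
\sum_{l\ge0}\bigl(W(l+1)-W(l)\bigr)z^l=\frac{\mathsf p'(1)}{1-\mathsf p(z)}=\frac1{1-z}+c_*+O(1-z).
\]
By aperiodicity and compactness, $z=1$ is the only pole in a disc $|z|\le1+c$. Cauchy's estimates finish the proof.
\end{proof}

Write $A(u)=\Ai(a_1+u)$. Thus $A(0)=0$, $A''=(a_1+u)A$, and $A'''=A+(a_1+u)A'$. Fix a smooth function $\Phi\ge1$ on $(0,\infty)$ that equals $1+\sqrt u$ for $u\le1$ and $\exp(u^{5/4})$ for $u\ge2$. For $H\ge1$ put
\begin{gather*}
\phi_1=A(\kappa W(H)),\qquad \phi_2=\Phi(\kappa(H+2\Delta)),\\
\mathcal B=(u^{-3/2}+u)\Phi(u),\qquad \mathcal M=y^{-1/2}\bigl(|\xi|^2\phi_1+\mathcal B\bigr),
\end{gather*}
and let $\phi_1=\phi_2=0$ for $H\le0$. The function $\phi_1$ is the approximate ground state, while $\phi_2$ serves to control errors. Define
\[
\gamma_1=\frac{a_1\lambda c_*}{\kappa},\qquad \gamma_2=\lambda c_*+\frac{\kappa'}\kappa-\beta,\qquad
S(y)=\int_{y_0}^y\Bigl(\frac{a_1\lambda}\kappa+\frac{\gamma_2-\tr\Sigma R}2\Bigr)dy,
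\]
\[
\Psi=S-\frac{\eta^TR\eta}{2m}+\frac{H}{m\sigma^2}\Bigl(\gamma_1+\frac{\gamma_2H}2-\bb\cdot\eta\Bigr),\qquad
\Psi^+=\Psi+\tfrac12\delta\sqrt y\,|\xi|^2 .
\]
So $\Psi^+$ is $\Psi$ with $R^+$ in the quadratic form. For a function $f(y,\eta,H)$, let $\mathcal Af$ be its drift along the chain per unit decrease of $y$, minus $\lambda Hf$.

\begin{lemma}\label{lem:test}
In the tube, for $H\ge1$,
\begin{align}
|\mathcal A(e^\Psi\phi_1)|&\le CK^{-1/4}e^\Psi\mathcal M,\label{eq:t1}\\
\mathcal A(e^{\Psi^+}\phi_1)&\le e^{\Psi^+}\bigl(y^{-1/2}(C-c|\xi|^2)\phi_1+CK^{-1/4}\mathcal M\bigr),\label{eq:t2}\\
\mathcal A(e^{\Psi^+}\phi_2)&\le m^{1/3}e^{\Psi^+}(C\phi_1-c\mathcal B).\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
\varrho=(m^{1/3}y)^{-1/2},\qquad L=\sqrt{m/y}\,|\xi|+m^{1/3}(1+u)/y,\qquad L_1=\Xi m^{-1/3}y^{-1/2}L .
\]
In the tube we have $\Xi^2\varrho\le CK^{-1/4}$, $1+u\le C\Xi m^{1/3}\sqrt y$, and $L\le C\Xi m^{2/3}y^{-1/2}$. Consequently $L^2/m+y^{-3/2}\le CL_1$, and
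\begin{equation}\label{eq:L}
L\kappa^2+L_1\kappa\le C\Xi y^{-1/2}\bigl(\varrho|\xi|+\varrho^2(1+u)\bigr).
\end{equation}

\emph{Step 1: a general expansion.} In this step $\Psi$ stands for either exponent, and $R$ for the matrix in its quadratic form. We have $\ell_\alpha=O(L)$ and $\nabla_\xi\Psi=O(\sqrt y|\xi|+H/\sqrt m)$. A jump changes $\xi$ by $O(1/(\sqrt m\,y))$. So the first derivative $\partial_\alpha\Psi$ in the direction of any jump is $O(L/m)$, and the second derivative is $O(1/(my^{3/2}))$.

Multiply the rate of jump $\alpha$ by the ratio of the values of $e^\Psi$ after and before it. The product is $m\rho_\alpha+\tilde\ell_\alpha+O(L_1)$, where $\tilde\ell_\alpha=\ell_\alpha+m\rho_\alpha\partial_\alpha\Psi=O(L)$. Because the covariance is block diagonal,
\[
\sum\tilde\ell_\alpha(1-j_\alpha)=\bb\cdot\eta+\beta H+m\sigma^2\partial_H\Psi=(\beta+\gamma_2)H+\gamma_1 .
\]
The dependence on $\eta$ has canceled. For any $\phi(y,H)$ it follows that
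\begin{equation}\label{eq:general}
\begin{split}
e^{-\Psi}\mathcal A(e^\Psi\phi)={}&-\partial_y\phi+m\mathcal L\phi+\bigl((\beta+\gamma_2)H+\gamma_1\bigr)\nabla\phi+(\mathcal Z-\lambda H)\phi\\
&+O\bigl(L\|\nabla^2\phi\|+L_1\|\nabla\phi\|\bigr).
\end{split}
\end{equation}
Here $\nabla$ is the forward difference in $H$, the norms are maxima within distance $2\Delta$ of $H$, and $e^\Psi\mathcal Z$ is the drift of $e^\Psi$.

Expand $\mathcal Z$ to second order. The remainder is $O(L^3/m^2+L/(my^{3/2}))$. The term $-S'$ and the second derivatives of $\Psi$ give $-S'+\frac12(\gamma_2-\tr\Sigma R)$. The terms quadratic in $\eta$ add up to $\eta^T\Ric(R)\eta/(2m)$. The terms containing $\partial_H\Psi$ combine to
\[
\frac{\bigl((\beta+\gamma_2)H+\gamma_1\bigr)^2-(\bb\cdot\eta+\beta H)^2}{2m\sigma^2}.
\]
Its part $-H^2/(2m\sigma^2y^2)$ cancels against $-\partial_y\Psi$, since $\gamma_2'=-y^{-2}+O(1/y)$. By~\eqref{eq:coef} and~\eqref{eq:coef2}, all terms not yet accounted for are
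\[
O\Bigl(\frac{H|\xi|}{\sqrt m\,y}+\frac{(H+m^{1/3})^2}{my}\Bigr).
\]
Using the bounds of the tube and Lemma~\ref{lem:riccati}(ii), we obtain
\begin{equation}\label{eq:Z}
\mathcal Z=-a_1\lambda/\kappa+\mathcal Z^++O\bigl(\Xi\varrho\,y^{-1/2}(1+u+|\xi|)^2\bigr).
\end{equation}
Here $\mathcal Z^+=0$ for the first exponent, and $\mathcal Z^+\le y^{-1/2}(C-c|\xi|^2)$ for $\Psi^+$.

\emph{Step 2: the function $\phi_1$.} Let $\bar u=\kappa(H+c_*)$ and $\psi=e^{-u^{3/2}/2}$. Any fixed polynomial in $u$ times a fixed derivative of $A$ at $u+O(\kappa)$ is $O(\psi)$. Since $A''(0)=0$, for $H\ge1-2\Delta$ we have
\[
\phi_1=A(\bar u)+\kappa A'(0)\bigl(W(H)-H-c_*\bigr)+O(\kappa^3e^{-cH}).
\]
The operator $\mathcal L$ annihilates the middle term at every $H\ge1$. Taylor's formula and $m\sigma^2\kappa^3=2\lambda$ give
\[
m\mathcal LA(\bar u)=\frac\lambda\kappa A''(\bar u)-\lambda c_*A'''(\bar u)+O(\kappa\psi).
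\]
Hence
\[
\Bigl(m\mathcal L-\lambda H-\frac{a_1\lambda}\kappa\Bigr)A(\bar u)=-\lambda c_*(a_1+u)A'(u)+O(\kappa\psi).
\]
For $A(\bar u)$, the first and third terms of~\eqref{eq:general} contribute
\[
\bigl((\beta+\gamma_2-\kappa'/\kappa)u+\kappa\gamma_1\bigr)A'(u)+O(\kappa\psi).
\]
By the choice of $\gamma_1$ and $\gamma_2$, the two main terms cancel. By~\eqref{eq:L} and~\eqref{eq:Z}, what remains of~\eqref{eq:general} is
\[
\mathcal Z^+\phi_1+O\Bigl(\Xi\varrho\,y^{-1/2}\bigl(|\xi|^2\phi_1+(1+|\xi|)\psi\bigr)+L\kappa e^{-cH}\Bigr).
\]
Now $\psi\le C\mathcal B$ and $\psi^2\le C\phi_1\mathcal B$, so $(1+|\xi|)\psi\le C(|\xi|^2\phi_1+\mathcal B)$. Also $e^{-cH}\le Cm^{-1/2}\mathcal B$, so $L\kappa e^{-cH}\le C\Xi m^{-1/6}y^{-1/2}\mathcal B$. This proves~\eqref{eq:t1} and~\eqref{eq:t2}.

\emph{Step 3: the function $\phi_2$.} Using the formula for $\phi_2$ also at $1-2\Delta\le H\le0$ can only increase the left side of~\eqref{eq:t3}. We have $|\Phi'|+|\Phi''|\le C\mathcal B$ and $(1+u)|\Phi'|\le C(1+u)^{1/4}\mathcal B$. The part of the error in~\eqref{eq:Z} that contains $|\xi|^2$ is absorbed by $\mathcal Z^+$. So~\eqref{eq:L}--\eqref{eq:Z} and the bounds of the tube give
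\[
e^{-\Psi^+}\mathcal A(e^{\Psi^+}\phi_2)\le\frac\lambda\kappa\bigl(\sup\Phi''-(a_1+u)\phi_2\bigr)+CK^{-1/4}m^{1/3}\mathcal B,
\]
where the supremum is over the points within $2\Delta\kappa$ of $\kappa(H+2\Delta)$. The bracket is at most $-c\mathcal B$ for small $u$, where $\Phi''=-\frac14u^{-3/2}$. The same holds for large $u$, where $\Phi''=O(\sqrt u\,\Phi)$. In between, the bracket is bounded and $\phi_1\ge c$. This proves~\eqref{eq:t3}.
\end{proof}

Let $\Omega(y)$ equal $\exp(-\int_y^Y\lambda H)$ if, down to time $y$, the chain has stayed in the tube and $H$ has been positive since the first jump. Otherwise let $\Omega(y)=0$. Define a measure on the histories down to time $y_K$ by
\[
d\mathbb M=\frac{\Omega(y_K)\,e^{\Psi(y_K)}}{\mathcal N}\,dQ,\qquad
\mathcal N=A'(0)\,\frac{\kappa\sigma^2}{2x}\Big|_{y=Y}\,e^{S(Y)} .
\]

\begin{lemma}\label{lem:measure}
With all functions evaluated at time $y_K$,
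\[
\int\phi_1\,d\mathbb M=1+O(K^{-1/4}),\qquad
\int\exp\bigl(c\sqrt y\,|\xi|^2+u^{5/4}\bigr)\,d\mathbb M\le C .
\]
\end{lemma}

\begin{proof}
Put $\chi=m^{-1/3}y^{-1/2}+e^{-c_0m^{1/3}(y-y_K)}$ and $\mathsf G=C_0m^{1/3}\int_{y_K}^y\chi$. The function $\mathsf G$ is bounded, and $-\chi'\le(c_0+C/K)m^{1/3}\chi$. Let
\[
f=e^\Psi\phi_1,\qquad f^+=e^{\Psi^++\mathsf G}(\phi_1+\chi\phi_2).
\]
Choose $c_0$ small and $C_0$ large. Since $\phi_2\le C\mathcal B$, inequalities~\eqref{eq:t2} and~\eqref{eq:t3} give $\mathcal Af^+\le-ce^\Psi\mathcal M$. Together with~\eqref{eq:t1}, this yields
\begin{equation}\label{eq:dom}
\mathcal Af^+\le0,\qquad |\mathcal Af|\le-CK^{-1/4}\mathcal Af^+ .
\end{equation}

Let the first jump occur at $Y-t/m$. Then $t$ has an exponential tail. If the chain is still in the tube, then $t=O(\Xi m^{2/3})$, and both $\Psi$ and $\Psi^+$ equal $S(Y)+o(1+t)$ just after the jump. The jump leads to $H=1$ with probability $\rho_\uparrow/x+o(1)$, and otherwise to $H\le0$. By Lemma~\ref{lem:W}, the expectations of $\Omega f$ and $\Omega f^+$ just after the jump are $(1+o(1))\mathcal N$ and $O(\mathcal N)$.

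Apply Dynkin's formula from the first jump until time $y_K$, the exit from the tube, or the first visit to $H\le0$. For $f^+$, it shows that the weighted terminal value and the expected integral of $-\Omega\mathcal Af^+$ are both $O(\mathcal N)$. As $\chi(y_K)\ge1$, this proves the second claim.

At an exit from the tube, either $\sqrt y|\xi|^2\ge m^{1/6}$ or $u\ge cm^{1/6}$, so $f=o(f^+)$ there. Dynkin's formula for $f$, with~\eqref{eq:dom}, now proves the first claim.
\end{proof}

\subsection{The last window and the end of the proof}

Let $T_s$ be the semigroup of Brownian motion with variance $2$ per unit time, killed at $0$ and at rate equal to its position. Write $T_s(v,u)$ for its kernel. Its generator $\partial_u^2-u$ has the Airy zeros as its simple eigenvalues. The ground state is $A$, and $\int_0^\infty A^2=A'(0)^2$.

Since $T_1\mathbf 1(u)\le Ce^{-u}$ and $T_1$ is dominated by the heat semigroup, $T_1$ maps $L^\infty$ to $L^2$ and $L^2$ to $L^\infty$. So for every bounded $G$,
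\begin{equation}\label{eq:ground}
e^{-a_1s}T_sG\longrightarrow\frac{\int_0^\infty AG}{A'(0)^2}\,A\qquad\text{uniformly as }s\to\infty .
\end{equation}

Let $\mathcal F$ be the history down to time $y_K$, and put
\[
\Theta=\E\Bigl[e^{-\int_{y_0}^{y_K}\lambda H};\ H>0\text{ on }[0,y_K]\ \Big|\ \mathcal F\Bigr].
\]
In the next lemma, $y,u,\xi,\Psi$ refer to time $y_K$, and constants may depend on $K$.

\begin{lemma}\label{lem:window}
There are bounded functions $\mathsf f_K$ on $[0,\infty)$, converging uniformly to $A/A'(0)^2$ as $K\to\infty$, with the following property. For fixed $K$,
\[
e^{-\Psi}\Theta=\Upsilon(\tau)\,\frac{r^\circ}r\,\bigl(\mathsf f_K(u)+o(1)\bigr)
\]
uniformly over the histories in which $u$ and $\sqrt y|\xi|^2$ are bounded. Throughout the tube,
\[
e^{-\Psi}\Theta\le C\,\Upsilon(\tau)(1+u)\exp\bigl(o(\sqrt y|\xi|^2+u^{5/4})\bigr).
\]
\end{lemma}

\begin{proof}
Rescale time by $\lambda(y_0)/\kappa(y_0)$ and height by $\kappa(y_0)$. Then $y_0$ becomes $\tau$, and $y_K$ becomes $\tau+K$. We have $\gamma_2=1/y+O(1)$ and $wRw=O(m^{-1/3})$ on $[y_0,y_K]$. Hence, in the tube,
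\begin{equation}\label{eq:PsiK}
\Psi=a_1K+\frac12\log\frac{\tau+K}\tau+\frac{u^2}{4(\tau+K)}+o\bigl(1+\sqrt y|\xi|^2+u^{5/4}\bigr).
\end{equation}
As $\Theta\le1$, this proves the last claim unless $\tau\to0$.

Given $\mathcal F$, the path on $[0,y_K]$ is $r^\circ$ plus a sum of independent contributions. There is one for each pending half-edge, each unseen nonspecial vertex, and each special unit. Call these \emph{particles}. In the tube there are $O(my_K)$ particles, and only $O(my_K^2)$ of them are special or have more than one half-edge.

For $s\le y_K$, let $\mathsf e_\alpha(s)$ be the mean contribution of an unseen vertex of type $\alpha$. By~\eqref{eq:q},
\[
\E[H(s)\mid\mathcal F]=\bar H(s)+\frac s{y_K}H(y_K)+\sum_{\mathcal I}\zeta_\alpha\Bigl(\mathsf e_\alpha(s)-\frac{(j-i)s}{y_K}\Bigr)+O(1).
\]
Each bracket vanishes at $y_K$. Its derivative is $O(1)$ if $i=1$, and $O(1/y_K)$ otherwise. If $u$ and $\sqrt y|\xi|^2$ are bounded, then $|\xi|=O(m^{1/12})$, so the sum is $O(m^{7/12}(y_K-s))$. This is negligible on the new scale. On bounded rescaled intervals around $y_0$, $\bar H$ is asymptotic to the parabola $(\tau-s)_+^2$. In particular $\kappa r\sim\tau^2$ when $\tau$ is bounded.

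The centered path $\tilde H=H-\E[H\mid\mathcal F]$ is, up to $O(1)$, a bounded linear combination of empirical processes of independent identically distributed samples. Standard results for these~\cite{SW} give tightness on bounded rescaled intervals, and
\begin{equation}\label{eq:max}
\E\Bigl[\sup_{y_K-l\le s\le y_K}\tilde H(s)^2\ \Big|\ \mathcal F\Bigr]\le C(1+ml).
\end{equation}
The increments of $H$ have variance $m\sigma^2(1+o(1))$ per unit of time, which is $2$ after rescaling. If $\tau\to\infty$, Lindeberg's theorem shows that $\tilde H$, run backwards from $y_K$, converges to Brownian motion. If $\tau$ stays bounded, the $O(m^{1/3})$ particles with several half-edges have negligible fluctuations. Donsker's theorem then shows that $\tilde H$ converges to a Brownian bridge on $[0,\tau+K]$.

\emph{Case 1: $\tau\to\infty$.} Here $\Upsilon(\tau)\to1$ and $r^\circ/r\to1$. By~\eqref{eq:max} and $\bar H\asymp m(y_0-s)^2$, for $l\ge m^{-1/3}$ the path reaches $0$ at distance between $l$ and $2l$ below $y_0$ with probability $O(1/(ml^3))$. Summing over dyadic $l$ shows that large rescaled distances are negligible. Hence $\Theta\to T_KG(u)$, where
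\[
G(v)=\Pr\bigl(v+\sqrt2\,\mathsf B_s+s^2>0\text{ for all }s\ge0\bigr)
\]
and $\mathsf B$ is standard Brownian motion. By the Cameron--Martin formula, the probability of survival up to time $s$ is $e^{-s^3/3}T_s(e^{s\,\cdot})(v)$. Using $\int_{\mathbb R}\Ai(z)e^{sz}dz=e^{s^3/3}$, we get
\[
\int_0^\infty AG=\lim_{s\to\infty}e^{-s^3/3}\int_{a_1}^\infty\Ai(z)e^{sz}\,dz=1 .
\]
By~\eqref{eq:ground} and~\eqref{eq:PsiK}, we may take $\mathsf f_K=e^{-a_1K}T_KG$.

\emph{Case 2: $\tau$ has a finite positive limit,} again denoted by $\tau$. Here too $r^\circ/r\to1$. The limiting path is $(\tau-s)_+^2$ plus a bridge from $0$ to $u$. The Cameron--Martin density of this shift at a path $\mathsf z$ is $\exp(\frac23\tau^3-\int_0^\tau\mathsf z)$. Therefore
\[
\Theta\to e^{2\tau^3/3}\sqrt{4\pi(\tau+K)}\;e^{u^2/(4(\tau+K))}\,T_{\tau+K}(\tau^2,u).
\]
By~\eqref{eq:PsiK}, we may take $\mathsf f_K(u)=e^{-a_1(\tau+K)}T_{\tau+K}(\tau^2,u)/A(\tau^2)$. Its convergence follows from~\eqref{eq:ground} applied to $T_1(\tau^2,\cdot)$.

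\emph{Case 3: $\tau\to0$.} Now $y_K\asymp m^{-1/3}$, condition (b) holds, and $\kappa r^\circ\to0$. We may assume $r^\circ\ge1$. Condition on any history in the tube, and let time $s$ increase from $0$. Each remaining half-edge occurs at rate $(1+O(y_K))/(y_K-s)$. So for $s\le y_K/4$ the drift of $H$ is
\[
\frac{H(y_K)-H(s)+O(m^{1/3})}{y_K-s}+O(m^{2/3}).
\]
This is $O((1+u)m^{2/3})$ while $0\le H\le m^{1/3}$. The quadratic variation grows at rate at least $cm$ until half of the particles of types $(1,j)$, $j\ge2$, have occurred. That happens before $y_K/4$ with probability at most $e^{-cm^{2/3}}$.

Fix a small $\epsilon>0$, and put $l=\epsilon m^{1/3}/(1+u)$. Suppose that $r^\circ<l$. Let $\varsigma$ be the first time at which $H=0$, or $H\ge l$, or $s=\sqrt\epsilon\,m^{-1/3}$, or the exceptional event just described occurs. Downward steps now have size one, so $0\le H(\varsigma)\le2l$. Optional stopping for $H$ and $H^2$ gives
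\[
|\E H(\varsigma)-r^\circ|\le C(1+u)m^{2/3}\,\E\varsigma,\qquad
cm\,\E\varsigma\le\E H(\varsigma)^2\le2l\,\E H(\varsigma).
\]
Hence $\E H(\varsigma)=r^\circ(1+O(\epsilon))$ and $\E\varsigma=O(lr^\circ/m)$. So the path stops for one of the last two reasons with probability $O(\sqrt\epsilon\,\kappa r^\circ)$. It stops at level $l$ with probability $(1+O(\epsilon)+o(1))r^\circ/l$. In particular $\Theta\le C\kappa r^\circ(1+u)$, and this bound is trivial when $r^\circ\ge l$. Since $\Upsilon(\tau)\sim\sqrt{4\pi\tau}\,A'(0)\kappa r$, the last claim of the lemma follows from~\eqref{eq:PsiK}.

Now let $u$ and $\sqrt y|\xi|^2$ be bounded. Sort the particles by kind and by the number of their half-edges that have occurred. With probability $1-o(\kappa)$, each of these counts stays within $m^{1/10}\sqrt n$ of its mean at all times, where $n$ is the number of particles of that kind. This follows from the Dvoretzky--Kiefer--Wolfowitz inequality.

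On this event, conditioning on the past at $\varsigma$ changes the later mean of $H$ by an affine function plus $o(m^{1/3})$. Indeed, single half-edges have densities that are constant up to a factor $1+O(y_K)$, and there are only $O(m^{1/3})$ other particles. So if the path stops at level $l$, its continuation converges to a Brownian bridge from $v=\kappa l$ to $u$, of duration $K-O(\sqrt\epsilon)$. The weight accumulated before $\varsigma$ is $1-O(\epsilon)$.

The kernel $T_s(v,u)$ is smooth for $s>0$ and vanishes at $v=0$. Letting $m\to\infty$ and then $\epsilon\to0$, we obtain
\[
\frac{\Theta}{\kappa r^\circ}\to\sqrt{4\pi K}\;e^{u^2/(4K)}\,\partial_vT_K(0,u).
\]
Take $\mathsf f_K(u)=e^{-a_1K}\partial_vT_K(0,u)/A'(0)$. The function $\partial_vT_1(0,\cdot)$ is bounded, by comparison with the Dirichlet heat kernel. Applying~\eqref{eq:ground} to it gives the required convergence.
\end{proof}

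It remains to combine Lemmas~\ref{lem:measure} and~\ref{lem:window} and to evaluate the constant.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:path}}]
By~\eqref{eq:tube},
\[
\mathcal E^\circ=\mathcal N\int e^{-\Psi}\Theta\,d\mathbb M+O\bigl(e^{-c\Xi^2m^{1/3}}\bigr).
\]
Since $\mathcal N\Upsilon(\tau)\ge e^{-Cm^{1/3}}$, the error is negligible for large $K$. The second estimate of Lemma~\ref{lem:measure} bounds the total mass of $\mathbb M$. With the last claim of Lemma~\ref{lem:window}, it also gives uniform integrability. Hence
\[
\frac{\mathcal E^\circ}{\mathcal N\,\Upsilon(\tau)}=\frac{r^\circ}r\int\mathsf f_K(u)\,d\mathbb M+o(1).
\]
As $\phi_1=A(u)+O(\kappa)$, the first estimate of Lemma~\ref{lem:measure} shows that the integral equals
\[
A'(0)^{-2}+O\bigl(K^{-1/4}+\|\mathsf f_K-A/A'(0)^2\|_\infty\bigr).
\]
Letting $m\to\infty$ and then $K\to\infty$ gives
\begin{equation}\label{eq:final}
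\mathcal E^\circ=\bigl(r^\circ/r+o(1)\bigr)\,\Upsilon(\tau)\,\frac{e^{S(Y)}}{\Ai'(a_1)}\cdot\frac{\kappa\sigma^2}{2x}\Big|_{y=Y}.
\end{equation}

On $\Gamma$ we have
\[
\kappa=\frac1x\Bigl(\frac{2U_y}{mU_x^2}\Bigr)^{1/3},\qquad
\frac\lambda\kappa=\Bigl(\frac{mU_y^2}{2U_x}\Bigr)^{1/3},\qquad
3\lambda c_*=\frac{U_{xy}}{U_x}-(\log U_x)'.
\]
So the definition of $S$ and Lemma~\ref{lem:riccati}(iii) give
\[
S(Y)=a_1Jm^{1/3}+\frac12\log\frac{\kappa(Y)}{\kappa(y_0)}+\frac16\int_\Gamma U_{xy}\,\omega
-\frac16\log\frac{U_x(z_1)}{U_x(z_0)}+\frac12\log\frac{Xx_1Y^2}{\mathfrak D}.
\]
Finally,
\[
\frac{\kappa(Y)^{3/2}\,\sigma^2(Y)}{2x_1\,\kappa(y_0)^{1/2}}\;Y\sqrt{Xx_1}
=\frac{2^{-2/3}XY}{m^{1/3}}\cdot\frac{U_y(z_1)^{1/2}\,U_x(z_0)^{1/3}}{U_y(z_0)^{1/6}} .
\]
Substituting these two expressions into~\eqref{eq:final} produces the factor $\mathcal C\,m^{-1/3}e^{a_1Jm^{1/3}}$, as required.
\end{proof}

\begin{thebibliography}{99}\small
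\bibitem{Ba} J. Batle, Exact and asymptotic enumeration of unrestricted binary phylogenetic networks through automorphism weights, arXiv:2610.03856.
\bibitem{BC} E. A. Bender and E. R. Canfield, The asymptotic number of labeled graphs with given degree sequences, J. Combin. Theory Ser. A 24 (1978), 296--307.
\bibitem{BRRW} E. A. Bender, L. B. Richmond, R. W. Robinson, and N. C. Wormald, The asymptotic number of acyclic digraphs I, Combinatorica 6 (1986), 15--22.
\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, European J. Combin. 1 (1980), 311--316.
\bibitem{CP} X. S. Cai and G. Perarnau, The giant component of the directed configuration model revisited, arXiv:2004.04998.
\bibitem{CFLWY} Y.-S. Chang, M. Fuchs, H. Liu, M. Wallner, and G.-R. Yu, Enumerative and distributional results for $d$-combining tree-child networks, Adv. in Appl. Math. 157 (2024), 102704.
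\bibitem{CF} C. Cooper and A. Frieze, The size of the largest strongly connected component of a random digraph with a given degree sequence, Combin. Probab. Comput. 13 (2004), 319--337.
\bibitem{DPRRW} S. Dovgal, \'E. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina, and S. Wagner, The birth of the strong components, arXiv:2009.12127.
\bibitem{EFW} A. Elvey Price, W. Fang, and M. Wallner, Compacted binary trees admit a stretched exponential, J. Combin. Theory Ser. A 177 (2021), 105306.
\bibitem{FS} P. L. Ferrari and H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, Ann. Probab. 33 (2005), 1302--1325.
\bibitem{FYZ} M. Fuchs, G.-R. Yu, and L. Zhang, On the asymptotic growth of the number of tree-child networks, European J. Combin. 93 (2021), 103278.
\bibitem{Gr} P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, Probab. Theory Related Fields 81 (1989), 79--109.
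\bibitem{ISV} D. Ioffe, S. Shlosman, and Y. Velenik, An invariance principle to Ferrari--Spohn diffusions, Comm. Math. Phys. 336 (2015), 905--932.
\bibitem{JL} S. Janson and M. J. Luczak, A simple solution to the $k$-core problem, Random Structures Algorithms 30 (2007), 50--62.
\bibitem{Ka} A. B. Kahn, Topological sorting of large networks, Comm. ACM 5 (1962), 558--562.
\bibitem{KN} B. Karrer and M. E. J. Newman, Random graph models for directed acyclic networks, arXiv:0907.4346.
\bibitem{LW} A. Liebenau and N. Wormald, Asymptotic enumeration of digraphs and bipartite graphs by degree sequence, arXiv:2006.15797.
\bibitem{LLL} Z. Lin, F. Liu, and J. Liu, A symmetry on Young tableaux with walls and holes, arXiv preprint, November 2026.
\bibitem{MS} V. J. Maci\'a and B. Stufler, Full asymptotic enumeration of tree-child networks via an Airy semigroup, arXiv:2612.06641.
\bibitem{PV} M. Pons Viver, Counting tree-child and reticulation visible networks, arXiv:2611.32460.
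\bibitem{SW} G. R. Shorack and J. A. Wellner, Empirical Processes with Applications to Statistics, Wiley, 1986.
\bibitem{YZ} H. Yu and L. Zhang, Asymptotic counting of binary phylogenetic networks, arXiv:2605.23126.
\end{thebibliography}

\end{document}
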